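\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
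\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A saturation theorem of bounded order for polynomial orbits of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a minimal action of a finitely generated nilpotent group, and polynomial sequences in the group whose pairwise quotients generate transitive subgroups. We prove that the $s$-step pro-nilfactor is a topological characteristic factor for these sequences, with $s$ depending only on their number, their degree and the nilpotency class. The $\infty$-step pro-nilfactor is characteristic in a given coordinate under a hypothesis on that coordinate alone. For linearly independent polynomials, the topological rational Kronecker factor suffices. We deduce criteria for joint transitivity.
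\end{abstract}

\maketitle

\section{Introduction}

\subsection{Joint ergodicity in nilpotent groups}

Let $T_1,\dots,T_d$ be measure preserving transformations generating a nilpotent group, and let $p_1,\dots,p_d$ be integer polynomials. By a theorem of Walsh \cite{Wal}, the averages
\[
\frac1N\sum_{n=1}^N T_1^{p_1(n)}f_1\cdots T_d^{p_d(n)}f_d
\]
converge in $L^2$. To identify the limit, one looks for characteristic factors. For commuting transformations, Chu, Frantzikinakis and Host \cite{CFH} showed that Host--Kra factors are characteristic when the degrees are distinct. Frantzikinakis and Kuca \cite{FKu} extended this to pairwise independent polynomials, and reached the rational Kronecker factors for linearly independent ones. Koutsogiannis, Kuca and Sun \cite{KKS} recently obtained Host--Kra control for $2$-step nilpotent groups and distinct degrees.

\subsection{Topological characteristic factors}

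The topological theory began with Glasner \cite{Gla}. For one minimal homeomorphism, Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that the $\infty$-step pro-nilfactor is characteristic along arithmetic progressions. Qiu \cite{Qiu} treated polynomials, and Ye and Yu \cite{YY} showed that a pro-nilfactor of bounded order is enough. \'Alvarez \cite[Theorem A]{Alv} proved a saturation theorem over the rational Kronecker factor for commuting transitive transformations and polynomials of distinct degrees. For nilpotent groups, Huang, Shao and Ye \cite{HSY} obtained dense polynomial orbits when every nontrivial element is minimal and weakly mixing.

We remove the commutativity and the degree condition of \cite{Alv}, and we bound the order of the characteristic factor. Throughout, $G$ is a finitely generated nilpotent group. A \emph{polynomial sequence of degree at most $\kappa$} in $G$ has the form $g(n)=a_1^{p_1(n)}\cdots a_l^{p_l(n)}$, where $a_i\in G$ and the $p_i$ are integer-valued polynomials of degree at most $\kappa$ with $p_i(0)=0$. We write $H(g)$ for the group generated by its values. A group of homeomorphisms is \emph{almost transitive} if it has only finitely many invariant regular open sets. This holds for transitive groups and their subgroups of finite index.

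\begin{definition}
Let $\theta\colon X\to Y$ be a factor map of minimal $G$-systems. Let $g_1,\dots,g_d$ be polynomial sequences, and put $g_0=1$. We call $Y$ \emph{characteristic} for them if, for all open $V_0,\dots,V_d\subseteq X$,
\[
\bigcap_{i=0}^d g_i(n)^{-1}\Int\theta(V_i)\ne\emptyset\ \text{ for some }n
\quad\Longrightarrow\quad
\bigcap_{i=0}^d g_i(n)^{-1}V_i\ne\emptyset\ \text{ for some }n.
\]
\end{definition}

In this case (Lemma \ref{lem:generic}), every $x$ in a dense $G_\delta$ set satisfies
\begin{equation}\label{eq:sat}
\overline{\{(g_1(n)x,\dots,g_d(n)x):n\in\Z\}}=\overline{\bigcup_{n\in\Z}\ \prod_{i=1}^d\theta^{-1}\big(g_i(n)\theta(x)\big)}.
\end{equation}
If $\theta$ is open, the right side is the full preimage of the orbit closure in $Y^d$. We write $X_s$ for the $s$-step pro-nilfactor, $1\le s\le\infty$.

\begin{maintheorem}\label{thm:A}
For all $d,c,\kappa$ there is an integer $s$ with the following property. Let $(X,G)$ be a minimal system with $G$ of class at most $c$. Let $g_0=1,g_1,\dots,g_d$ be polynomial sequences of degree at most $\kappa$ such that $H(g_ig_j^{-1})$ is almost transitive for all $i\neq j$. Then $X_s$ is characteristic for $g_1,\dots,g_d$.
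\end{maintheorem}

The dependence on $\kappa$ cannot be removed, even when $d=2$ and $G$ is abelian (Example \ref{ex:degree}). The first step of the proof treats one coordinate at a time and assumes nothing about the others.

\begin{maintheorem}\label{thm:B}
Let $(X,G)$ be a minimal system and $\pi\colon X\to X_\infty$ the quotient map. Let $g_1,\dots,g_d$ be polynomial sequences such that each $H(g_i)$ is almost transitive, let $U_1,\dots,U_d\subseteq X$ be open, and put
\[
A=\bigcup_{n\in\Z}\ \bigcap_{i=1}^d g_i(n)^{-1}U_i .
\]
Then $\overline A=\overline{\pi^{-1}(B)}$ for some open $B\subseteq X_\infty$.
\end{maintheorem}

For instance, take iterates $T_i^{p_i(n)}$ with pairwise independent $p_i$. Theorem \ref{thm:B} shows that $X_\infty$ is characteristic in the $j$-th coordinate as soon as $T_j$ is transitive, whatever the other $T_i$ are.

Let $X_{\rm rat}$ be the inverse limit of the finite factors of $(X,G)$.

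\begin{maintheorem}\label{thm:C}
Let $(X,G)$ be a minimal system, let $T_1,\dots,T_d\in G$ be transitive, and let $p_1,\dots,p_d$ be linearly independent integer-valued polynomials vanishing at $0$. Then $X_{\rm rat}$ is characteristic for $T_1^{p_1(n)},\dots,T_d^{p_d(n)}$.
\end{maintheorem}

Each $T_i$ acts as a single cycle on every finite factor. So two points that the rational eigenfunctions of $T_i$ do not separate have the same image in $X_{\rm rat}$, and Theorem \ref{thm:C} contains \cite[Theorem A]{Alv}.

The proof of Theorem \ref{thm:B} combines Bergelson's PET induction \cite{Ber}, in Leibman's nilpotent form \cite{L94}, with covering arguments in the tradition of \cite{BL96,Qiu}. The directions produced by PET need not be transitive. We handle them by a second induction on the stabilizer of an open set, using the configuration that defines $A$ at every stage. This is a topological relative of the use of dual functions in \cite{FKu}. The bound in Theorem \ref{thm:A} then comes from a computation with modules over nilpotent Lie algebras.

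\subsection{The joint transitivity problem}

The sequences $g_1,\dots,g_d$ are \emph{jointly transitive} if the left side of \eqref{eq:sat} is $X^d$ for a dense $G_\delta$ set of points $x$. Donoso, Koutsogiannis and Sun \cite{DKS} characterized this property for commuting linear iterates and asked about polynomials. The commuting case with distinct degrees is \cite[Theorem B]{Alv}.

\begin{maintheorem}\label{thm:D}
Let $(X,G)$ be a minimal system.
\begin{enumerate}
\item Polynomial sequences $g_1,\dots,g_d$ are jointly transitive if and only if $H(g_ig_j^{-1})$ is transitive for all $0\le i<j\le d$ and the sequences are jointly transitive on $X_s$. Here $g_0=1$ and $s$ is given by Theorem \ref{thm:A}.
\item Let $T_1,\dots,T_d\in G$, and let $p_1,\dots,p_d$ be as in Theorem \ref{thm:C}. Then the sequences $T_i^{p_i(n)}$ are jointly transitive if and only if $(T_1^{p_1(n)}\times\dots\times T_d^{p_d(n)})_n$ has a dense orbit in $X^d$. Both properties hold if every $T_i$ is totally transitive.
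\end{enumerate}
\end{maintheorem}

The commuting, distinct-degree case of the last sentence was given in \cite{Alv} as a partial answer to \cite[Problem 8]{KKS}. In (2), pairwise independence is not enough (Example \ref{ex:pairwise}).

We have not been able to dispense with transitivity altogether. We expect the following.

\begin{conjecture}
Let $(X,G)$ be minimal, let $T_1,\dots,T_d\in G$ be arbitrary, and let the $p_i$ be as in Theorem \ref{thm:C}. For a dense $G_\delta$ set of points $x$, the closure of $\{(T_i^{p_i(n)}x)_i:n\in\Z\}$ contains $\prod_i\bigcap_{r\ge1}\overline{\{T_i^{rn}x:n\in\Z\}}$.
\end{conjecture}

\section{Background}

\subsection{Topological dynamics}

All systems are compact and metric. Factor maps between minimal systems are \emph{semi-open}: the image of a nonempty open set has nonempty interior. Almost transitivity passes to larger groups, factors and almost one-to-one extensions. A continuous function invariant under an almost transitive group takes finitely many values. The \emph{atoms} of such a group are its minimal nonempty invariant regular open sets.

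\begin{lemma}\label{lem:atoms}
If $K$ is almost transitive and $K'\trianglelefteq K$ has finite index, then $K'$ is almost transitive, and $K/K'$ permutes transitively the atoms of $K'$ inside each atom of $K$.
\end{lemma}

\begin{proof}
The group $K$ is transitive on each of its atoms. Given finitely many disjoint nonempty $K'$-invariant open subsets of that atom, some $K$-orbit therefore meets them all. So there are at most $[K:K']$ such subsets, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:generic}
If $Y$ is characteristic, then \eqref{eq:sat} holds on a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Let $L_x$ be the left side of \eqref{eq:sat}. The map $x\mapsto L_x$ is lower semicontinuous, so its continuity points form a residual set. At such a point, $L_x$ is the fibre over $x$ of $\mathcal N=\overline{\{(g_i(n)x')_{i=0}^d:n\in\Z,\ x'\in X\}}$. There is also an invariant residual set of $y\in Y$ such that $y\in\Int\theta(V)$ whenever an open set $V$ meets $\theta^{-1}(y)$. If $\theta(x)$ is in this set and $\theta(x_i)=g_i(n)\theta(x)$ for all $i$, the definition gives $(x,x_1,\dots,x_d)\in\mathcal N$. The other inclusion in \eqref{eq:sat} is trivial.
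\end{proof}

\subsection{Nilpotent groups}

Lifting the sequences to a free nilpotent group of the same class, we assume from now on that $G$ is torsion-free. Fix a Mal'cev basis $e_1,\dots,e_D$, and put $G_i=\langle e_i,\dots,e_D\rangle$, so that $[G,G_i]\subseteq G_{i+1}$. We identify $e_1^{a_1}\cdots e_D^{a_D}$ with $(a_1,\dots,a_D)\in\Z^D$, and we do the same for every finitely generated torsion-free nilpotent group. Products, powers and homomorphisms are then polynomial maps. A subgroup has finite index in its Zariski closure in $G$. In particular, if $n,n'$ range over an infinite arithmetic progression, the elements $g(n)^{-1}g(n')$ generate a subgroup of finite index in $H(g)$.

\subsection{Nilmanifolds and nil-Bohr sets}

See \cite{HK} for the basic theory of nilmanifolds $Y=L/\Delta$. We use two results of Leibman \cite{L05} on a polynomial orbit $\varphi(t)y$, $t\in\Z^a$. First, it is a continuous image of an orbit of a $\Z^a$-action by translations on another nilmanifold. Second, along each coset of some subgroup of finite index, it is dense in a closed orbit of a connected closed subgroup of $L$.

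A \emph{nil-Bohr set} is a set $\{t\in\Z^a:\varphi(t)y\in U\}$ with $U\subseteq Y$ open. This class is closed under finite intersections and under preimages by polynomial maps. We identify $\{0,1\}^r$ with the subsets of $[r]=\{1,\dots,r\}$.

\begin{lemma}\label{lem:bohr}
Let $B\subseteq\Z^a$ be a nonempty nil-Bohr set.
\begin{enumerate}
\item For each $k$ there are $r$ and a nonempty nil-Bohr set $B'\subseteq B$ with the following property. Every polynomial map $\psi\colon\{0,1\}^r\to\Z^a$ of degree at most $k$ with $\psi(\emptyset)\in B'$ has $\psi(\alpha)\in B$ for some $\alpha\neq\emptyset$.
\item There are a finite set $F\subseteq\Z$ and a nonempty nil-Bohr set $W\subseteq\Z^{a-1}$ such that, for all $j\in\Z$ and $v\in W$, some $f\in F$ satisfies $(j+f,v)\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $B=\{t:T^ty\in U\}$ for a minimal $\Z^a$-nilsystem. Take a nonempty open $U'$ with $\overline{U'}\subseteq U$. Bergelson and Leibman \cite[Theorem 0.5]{BL18} proved that for all $k$ and $\varepsilon>0$ there is $r$ as follows: for every point $y'$ and every $\psi$ of degree at most $k$ with $\psi(\emptyset)=0$, some $T^{\psi(\alpha)}y'$, $\alpha\ne\emptyset$, is $\varepsilon$-close to $y'$. This gives (1), with $B'$ defined by $U'$.

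For (2), let $R=T^{(1,0)}$. By distality, every point of $U'$ returns to $U'$ under $R$ with bounded gaps. So $U'$ is covered by the closed $R$-invariant sets
\[
K_l=\{y':\text{for all }j\text{ there is }f\in[0,l]\text{ with }R^{j+f}y'\in\overline{U'}\}.
\]
Some $K_l$ has nonempty interior. Take $W=\{v:T^{(0,v)}y\in\Int K_l\}$.
\end{proof}

\subsection{Dynamical cubes}

Let $(Z,\Lambda)$ be a minimal system, with $\Lambda$ finitely generated, torsion-free and nilpotent. The group $\cH^{[r]}(\Lambda)\le\Lambda^{2^r}$ is generated by the tuples equal to some $\lambda$ on a facet of $\{0,1\}^r$ and to $1$ elsewhere. Let $\cF^{[r]}(\Lambda)$ consist of the $\bg\in\cH^{[r]}(\Lambda)$ with $g_\emptyset=1$. For such $\bg$ and any $\lambda\in\Lambda$, the map $\alpha\mapsto g_\alpha\lambda$ is polynomial, of degree bounded in terms of $\Lambda$ only. Let $\bQ^{[r]}(Z)$ be the orbit closure of the diagonal under $\cH^{[r]}(\Lambda)$. Write $(x,y)\in\NRP^{[k]}(Z)$ if $(x,y,\dots,y)\in\bQ^{[k+1]}(Z)$.

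By \cite{GGY}, the system $\bQ^{[r]}(Z)$ is minimal, and $\NRP^{[k]}$ is a closed invariant equivalence relation that contains the proximal pairs and lifts through factor maps. By \cite[Theorem 1.4]{GMV}, $Z_k=Z/\NRP^{[k]}$ is the largest factor that is an inverse limit of $k$-step nilsystems. We put $Z_\infty=\varprojlim Z_k$. Almost one-to-one extensions do not change these factors. Call an open set $V\subseteq Z$ \emph{full} if its image in every $Z_k$ is dense.

\begin{lemma}\label{lem:full}
Let $\zeta\in Z$. An open set $V$ is full if and only if $\{\lambda:\lambda\zeta\in V\}$ meets every nonempty nil-Bohr subset of $\Lambda$.
\end{lemma}

\begin{proof}
The times at which $\zeta$ visits a nonempty open subset of $Z_k$ contain a nonempty nil-Bohr set. This gives one direction.

Suppose that $V$ is full and $B$ is a nonempty nil-Bohr set. Apply Lemma \ref{lem:bohr}(1) to $B$ to get $B',r$, and then to $B'$ to get $B'',r'$. Let $V_r$ be the open set of points $x$ for which some $\bg\in\cF^{[r]}$ has $g_\alpha x\in V$ for all $\alpha\ne\emptyset$. The points that are $\NRP^{[r-1]}$-related to a point of $V$ are dense, so $V_r$ is dense. Take $\lambda_0\in B''$. By minimality, choose $\lambda_1,\dots,\lambda_{r'}$ successively so that $\lambda_{i_1}\cdots\lambda_{i_l}\lambda_0\zeta\in V_r$ whenever $1\le i_1<\dots<i_l$ and $l\geq1$. One of these products, say $\lambda$, lies in $B'$. With $\bg$ as above for $x=\lambda\zeta$, some $g_\alpha\lambda$ with $\alpha\ne\emptyset$ lies in $B$.
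\end{proof}

\begin{lemma}\label{lem:cube}
If the sets $V_\alpha\subseteq Z$, $\alpha\subseteq[r]$, are full, then $\bQ^{[r]}(Z)\cap\prod_\alpha V_\alpha$ is full in $\bQ^{[r]}(Z)$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bQ^{[r]}(Z)$ be nonempty, open and a union of $\NRP^{[k]}$-classes. We put the vertices of a point of $B$ into the sets $V_\alpha$ one at a time. Suppose that this has been done for some vertices, and let $\beta$ be another. The conditions obtained so far are open. So we may take the point to be $\bg y^{[r]}$, where $y^{[r]}$ is a diagonal point, $g_\beta=1$, and $y$ is $\NRP^{[r+k]}$-related to some $y'\in V_\beta$.

The tuple with one entry $y'$ and all others $y$ lies in $\bQ^{[r+k+1]}(Z)\subseteq\bQ^{[k+1]}(\bQ^{[r]}(Z))$. Hence replacing the entry $\beta$ of $y^{[r]}$ by $y'$ gives a point in the same $\NRP^{[k]}$-class. Its image under $\bg$ is the required point of $B$.
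\end{proof}

\section{Covers and full sets in the space of parameters}

Let $(X,G)$ be minimal, and fix $x_0\in X$.

\subsection{Cylinders}

Let $\cR$ be the ring of integer-valued polynomials in countably many variables. Let $P$ be the group of $G$-valued maps with coordinates in $\cR$. Let $\Xi$ be the set of pairs $(m,g)$, where $m$ is a finitely supported assignment of integers to the variables and $g\in G$. The group $P$ acts on $\Xi$ by $q(m,g)=(m,q(m)g)$. Let $\Gamma$ be generated by $P$ and the shifts $m\mapsto m+b$. A set invariant under $q\in P$ is invariant under $q^f$ for all $f\in\cR$, as one sees by fixing $m$. A variable is \emph{new} if it occurs in none of the objects under consideration.

Identify $U\subseteq X$ with $\{(m,g):gx_0\in U\}$. A \emph{cylinder} is a finite intersection $\bigcap_jq_j^{-1}U_j$, with $q_j\in P$ and $U_j\subseteq X$ open. A set is \emph{dense} if it meets every nonempty cylinder.

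A \emph{level} is a group $\Lambda\le\Gamma$ generated by $G$, the shifts of a finite set $I$ of variables, and finitely many $q\in P$ in these variables. It is torsion-free and nilpotent \cite{L02}. Its orbit map onto $\Z^I\times G$ is polynomial and has a polynomial section. Let $Z_\Lambda$ be the closure of the image of
\[
(m,g)\mapsto(q(m)gx_0)_{q\in P\cap\Lambda}\in X^{P\cap\Lambda}.
\]
This is a $\Lambda$-system. A subset of $\Xi$ is \emph{open} if it is the preimage of an open subset of some $Z_\Lambda$.

\subsection{Types of families and the van der Corput operation}

Fix a finite list $n$ of variables, and let $P_n$ consist of the $q\in P$ that equal $1$ at $n=0$. Order monomials by comparing their $n$-parts lexicographically, and then their other parts at the last variable where they differ. This is a well-order.

For $1\neq q\in P_n$, let $i$ be the index of its first nonzero coordinate, and let $a\mu$ be the leading term of that coordinate, with $a\in\Q$. We call $(i,a\mu)$ the \emph{leading term} of $q$ and $(i,\mu)$ its \emph{rank}. A rank is higher if $i$ is smaller, or if $i$ is the same and $\mu$ is larger. The \emph{type} of a finite family records, for each rank, the number of distinct leading terms of that rank among its members other than $1$. Types are well-ordered by comparing them at the highest rank where they differ.

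Let $\gamma\in\Gamma$ and a list $\tau$ of elements of $\cR$ not involve $n$. Let $\phi$ be the map $\gamma$ followed by $n\mapsto n+\tau$. If $O$ does not involve $n$, then $\phi^{-1}(q^{-1}O)=q_\phi^{-1}O_\phi$, where
\begin{equation}\label{eq:vdc}
q_\phi=\tilde q(\tilde\tau)^{-1}\tilde q(n+\tilde\tau),\qquad O_\phi=\tilde q(\tilde\tau)^{-1}\gamma^{-1}O,\qquad \tilde q=\gamma^{-1}q\gamma,\qquad \tilde\tau=\tau\circ\gamma .
\end{equation}
The first nonzero coordinate is additive under products and unchanged by conjugation in $P$. Hence:
\begin{enumerate}
\item[(P1)] $q_\phi$ has the same leading term as $q$.
\item[(P2)] If a nonempty family does not contain $1$ and $q_*$ is a member of lowest rank, then multiplying all members on the right by $q_*^{-1}$ lowers the type.
\end{enumerate}
The operation in (P2) translates $\bigcap_jq_j^{-1}O_j$ by $q_*$ and makes one member equal to $1$. We call it \emph{normalization}.

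\subsection{Covers}

\begin{lemma}\label{lem:cover}
Let $O$ be a nonempty cylinder defined by elements of a level $\Lambda$ with variables $I$.
\begin{enumerate}
\item Finitely many $\Lambda$-translates of $O$ cover $\Xi$. In particular, $Z_\Lambda$ is minimal.
\item There are nonempty finite sets $S_1,\dots,S_l$, $l\geq1$, and vectors $b_\omega\in\Z^I$, $\omega\in\prod_iS_i$, with the following property. For every choice of vectors $t_{i,a}\in\Z^I$, $a\in S_i$, there are $\gamma_\omega\in\Gamma$ that shift the variables by $b_\omega+\sum_it_{i,\omega_i}$ and satisfy $\bigcup_\omega\gamma_\omega^{-1}O=\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ list the variables in $I$. Consider more generally a nonempty set $O=\bigcap_jq_j^{-1}O_j$, where $q_j\in P_n$, some $q_j$ equals $1$, and the $O_j$ are cylinders not involving $n$. We induct on the type. Write $O=O_1\cap O'$, where $O'$ collects the factors with $q_j\ne1$. Let $O^*$ be the set of points that can be moved into $O'$ by changing $n$. Intersecting $O_1$ with a slice of $O'$, we may assume that $\emptyset\neq O_1\subseteq O^*$.

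Suppose that $\Xi=\bigcup_{\gamma\in F}\gamma^{-1}O_1$ for a finite set $F\subseteq\Gamma$ not involving $n$. Let $S$ be maximal under inclusion among the sets $S(\xi)=\{\gamma\in F:\gamma\xi\in O^*\}$, and take $\xi_1$ with $S(\xi_1)=S$. For $\gamma\in S$, let $\phi_\gamma$ be $\gamma$ followed by $n\mapsto n+\tau_\gamma$. Here $\tau_\gamma$ is either a constant vector with $\phi_\gamma\xi_1\in O'$, or a list of new variables. Then
\begin{equation}\label{eq:focus}
\emptyset\neq O'':=\bigcap_{\gamma\in S}\phi_\gamma^{-1}O'\subseteq\bigcup_{\gamma\in S}\phi_\gamma^{-1}O.
\end{equation}
Indeed, if $\xi\in O''$, then $S(\xi)=S$ by maximality. Some $\gamma\in F$ has $\gamma\xi\in O_1\subseteq O^*$, so $\gamma\in S$ and $\phi_\gamma\xi\in O$. By (P1) and (P2), either $O''=\Xi$ or $O''$ has smaller type after normalization.

For (1), use constant $\tau_\gamma$. The $O_j$ are then open subsets of $X$ at every stage, and minimality of $X$ provides $F\subseteq G$. All maps used lie in $\Lambda$.

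For (2), use new variables $\tau_\gamma$, and obtain $F$ from (1). The induction gives maps $\phi_\omega$ with $\bigcup_\omega\phi_\omega^{-1}O=\Xi$. Each of them adds to $n$ a constant and one list $\tau_\gamma$ from every stage, and adds constants to the other variables. It remains to give the new variables the values $t_{i,a}$.
\end{proof}

\subsection{Full sets}

An open set in the variables $I$ is \emph{full} if it meets every nonempty nil-Bohr subset of $\Z^I\times G$. Enlarging $I$ does not affect this property. By Lemmas \ref{lem:full} and \ref{lem:cover}(1), it is equivalent to fullness of the corresponding open subset of $Z_\Lambda$. So translates of full sets are full, and the intersection of a full set with a dense open set is full. Lemmas \ref{lem:full} and \ref{lem:cube} give the following.

\begin{lemma}\label{lem:cubeXi}
Let $V_\alpha$, $\emptyset\ne\alpha\subseteq[r]$, be full sets of level $\Lambda$. Let $y\mapsto\bg(y)$ parametrize $\cF^{[r]}(\Lambda)$ by Mal'cev coordinates, which we regard as new variables. Then $\{(y,\xi):g_\alpha(y)\xi\in V_\alpha\text{ for all }\alpha\neq\emptyset\}$ is open and full.
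\end{lemma}

\begin{lemma}\label{lem:top}
A full $G$-invariant open set $V$ is dense.
\end{lemma}

\begin{proof}
Membership of $(m,g)$ in $V$ depends only on $m$. Suppose that $V$ misses a nonempty cylinder $O$. Apply Lemma \ref{lem:cover}(2) at a level common to both sets. Then apply Lemma \ref{lem:cubeXi} to a cube whose directions are the pairs $(i,a)$ with $a\in S_i$. At the vertex $\{(i,\omega_i):i\le l\}$ put the shift of $V$ by $-b_\omega$, and at the other vertices put $\Xi$. An element of $\cF^{[r]}(\Lambda)$ shifts the variables at the vertex $\alpha$ by $\sum_{(i,a)\in\alpha}t_{i,a}$, for some vectors $t_{i,a}$. We thus find $t$ and $\xi$ with $\gamma_\omega\xi\in V$ for every $\omega$. But some $\gamma_\omega\xi$ lies in $O$, a contradiction.
\end{proof}

\section{A topological characteristic factor for one coordinate}

In this section we prove Theorem \ref{thm:B}. Replace $X$ by the closure of the set of pairs $(x,(1_{\overline A}(gx))_{g\in G})$, where the orbit of $x$ avoids the boundary of $\overline A$. This is a minimal almost one-to-one extension, so we may assume that $\overline A$ is clopen. Let $X'$ be the subshift factor generated by $\overline A$.

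We apply Section 3 to both $X$ and $X'$. In this section, ``open'', ``dense'' and ``full'' subsets of $\Xi$ refer to $X'$. We say \emph{$X$-open} for the notion attached to $X$.

\begin{proposition}\label{prop:main}
Every full open subset of $\Xi$ is dense.
\end{proposition}

This implies Theorem \ref{thm:B}. Indeed, the complement of a nonempty clopen set $U\subseteq X'$ is not dense, hence not full. So $U$ contains the preimage of a nonempty open subset of some $X'_k$. The union of such preimages inside $\overline A$ is therefore dense in $\overline A$, and each $X'_k$ is a factor of $X_\infty$.

\begin{lemma}\label{lem:dual}
Every nonempty cylinder for $X'$ contains a nonempty finite intersection $\bigcap_ju_j^{-1}A$ with $u_j\in P$.
\end{lemma}

\begin{proof}
We claim that every open $U\subseteq X'$ has a dense subset that is a union of finite intersections of translates of $\overline A$. This property is stable under translations, unions and finite intersections, so it suffices to treat $U=X'\setminus\overline A$.

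Let $W\subseteq U$ be nonempty and open, and write $X'=\bigcup_{a\in F}a^{-1}W$ with $F$ finite. Choose $x$ for which $S=\{a\in F:ax\in\overline A\}$ is maximal, and choose $a_0\in F$ with $a_0x\in W$. Then $a_0\notin S$. The set $\bigcap_{a\in S}a_0a^{-1}\overline A$ contains $a_0x$, and it misses $\overline A$ by maximality. This proves the claim.

For the lemma, fix a value of $m$ at which the cylinder is nonempty. Apply the claim to each of its factors, and use that $A$ is open and dense in $\overline A$.
\end{proof}

We prove by induction on $\ell=0,\dots,D$ that every full $G_{\ell+1}$-invariant open set is dense. The case $\ell=0$ is Lemma \ref{lem:top}, and $\ell=D$ is Proposition \ref{prop:main}. Fix $\ell\ge1$ and assume the statement for $\ell-1$. Put $N=G_{\ell+1}$ and $z=e_\ell$, so that $z$ commutes with $\Gamma$ modulo $N$-valued elements of $P$. Call a set \emph{good} if it is open, full and $N$-invariant. We must show that good sets are dense.

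\subsection{Blocks}

Let $\Bbbk$ be the fraction field of $\cR$. The group law of $G$ makes $\bG=\Bbbk^D$ a unipotent algebraic group containing $P$. Let $\bG_i$ be the Zariski closure of $G_i$, and put $\bN=\bG_{\ell+1}$. Below, $\bH$ always denotes an algebraic subgroup containing $\bN$. Put
\[
J(\bH)=\{j:\bH\cap\bG_j\not\subseteq\bG_{j+1}\}.
\]
The \emph{weight} of $\bH$, or of $J=J(\bH)$, is $\sum_{j\in J}2^j$. It is unchanged by conjugation by $\Gamma$.

\begin{definition}
A good set is an \emph{$\bH$-block} if, for some nonzero $\delta\in\cR$, it is invariant under all $h\in\bH$ with coordinates in $\delta\cR$. We regard $\bH$ and $\delta$ as part of the data of the block.
\end{definition}

The $\bN$-blocks are the good sets. Clearing denominators gives the following principle.
\begin{enumerate}
\item[$(\star)$] Let $\Phi(u,y)$ be a polynomial map over $\Bbbk$ with $\Phi(0,y)=0$, and let $\delta\ne0$. There is $\delta'\neq0$, involving only variables that occur in $\Phi$ and $\delta$, such that $\Phi(u,y)$ has coordinates in $\delta\cR$ whenever $u$ has coordinates in $\delta'\cR$ and $y$ has coordinates in $\cR$.
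\end{enumerate}
It has three consequences.
\begin{enumerate}
\item[(B1)] Translates of blocks are blocks for the conjugate groups. A finite intersection of $\bH$-blocks is an $\bH$-block if it is full.
\item[(B2)] Let $V$ be an $\bH$-block not involving the variable $n$, and let $q,q'\in P_n$ satisfy $\bH q=\bH q'$. For a suitable $\delta'\neq 0$ not involving $n$, the sets $q^{-1}V$ and $q'^{-1}V$ agree at the points where $n$ is a multiple of $\delta'$.
\item[(B3)] If $w\in P\setminus\bH$ normalizes $\bH$ and $V$ is an $\bH$-block, then $\bigcup_{j\in\Z}w^{-j}V$ is a block for the group $\bH w^{\Bbbk}$.
\end{enumerate}
For (B3), write an element of $\bH w^\Bbbk$ as $w^fh$, and apply $(\star)$ to $f$ and to $w^jhw^{-j}$.

\begin{lemma}\label{lem:merge}
Let $w\in P$ normalize $\bH$, and suppose that $\bigcup_jw^{-j}V$ is dense for every $\bH$-block $V$. If $V_1$ is good, $V_2$ is an $\bH$-block and $t$ is a new variable, then $V_1\cap w^{-t}V_2$ is good.
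\end{lemma}

\begin{proof}
Only fullness needs proof. Let $B$ be a nonempty nil-Bohr set. Choose a level $\Lambda$, not involving $t$, that contains $w$, defines $V_1$ and $V_2$, and involves all other variables of $B$. We use cubes in a subgroup $\Lambda_0\le\Lambda$, in two passes.

In the first pass, $w=z$, $\bH=\bN$ and $\Lambda_0=\Lambda$. The density hypothesis then holds by the induction on $\ell$. Iterating this case shows that $\bigcap_{\alpha\subseteq[r]}z^{-\sum_{i\in\alpha}y_i}V_\alpha$ is good whenever the $V_\alpha$ are good and the $y_i$ are new. In the second pass, $w$ and $\bH$ are arbitrary and $\Lambda_0=\langle z\rangle$. In both passes, $\Lambda_0$ normalizes $\bH$, commutes with $w$ modulo $\bN$, and satisfies the conclusion of Lemma \ref{lem:cubeXi} for good sets.

Apply Lemma \ref{lem:bohr}(1) to $B$, for the degree of cubes in $\Lambda$, to get $B'$ and $r$. Apply Lemma \ref{lem:bohr}(2) to $B'$ in the variable $t$ to get $F$ and $W$. Split $[r|F|]$ into sets $I_f$ of size $r$, indexed by $f\in F$. Parametrize $\cF^{[r|F|]}(\Lambda_0)$ by $\bg(y)$, and put
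\begin{align*}
A_1&=\{(y,\xi):g_\alpha(y)\xi\in V_1\text{ for all }f\in F,\ \emptyset\ne\alpha\subseteq I_f\},\\
A_2&=\{(y,\xi):w^fg_\alpha(y)\xi\in V_2\text{ for all }f\in F,\ \emptyset\ne\alpha\subseteq I_f\}.
\end{align*}
Both sets are full, and $A_2$ is an $\bH$-block. So $A_1\cap\bigcup_jw^{-j}A_2$ is full. It therefore contains a point $(y,\xi)$ with $\xi\in W$, say $(y,\xi)\in w^{-j}A_2$. Choose $f\in F$ with $(j+f,\xi)\in B'$. Then choose a nonempty $\alpha\subseteq I_f$ with $(j+f,g_\alpha(y)\xi)\in B$. This point lies in $V_1\cap w^{-t}V_2$.
\end{proof}

\begin{lemma}\label{lem:delta}
A good set $V$ that is invariant under $z^\delta$, where $0\ne\delta\in\cR$, is dense.
\end{lemma}

\begin{proof}
We induct on $\deg\delta$. Suppose first that $\delta$ is a positive integer. By Lemma \ref{lem:merge}, the set $\bigcap_{i=0}^{\delta-1}z^{-t_i}V$ is full. The congruences $t_i\equiv i \pmod\delta$ define a nil-Bohr set, so $\bigcap_{i=0}^{\delta-1}z^{-i}V$ is full. This subset of $V$ is $G_\ell$-invariant, hence dense.

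Now let $\deg\delta\geq1$. We claim that
\begin{equation}\label{eq:central}
\bigcap_sz^{-\epsilon_sn}V_s\ne\emptyset
\end{equation}
whenever the $V_s$ are good, the $\epsilon_s\in\cR$ are distinct and of degree less than $\deg\delta$, and $n$ is a new variable. We induct on the type of the family $z^{\epsilon_sn}$, normalized so that $\epsilon_1=0$. Cover $\Xi$ by finitely many sets $\gamma^{-1}V_1$ not involving $n$, and take new variables $t_\gamma$. It is enough to find a point in
\[
\bigcap_{\gamma}\ \bigcap_{s\ge2}z^{-(\epsilon_s\circ\gamma)(n+t_\gamma)}\gamma^{-1}V_s ,
\]
since applying a suitable $\gamma$ and then $n\mapsto n+t_\gamma$ moves it into \eqref{eq:central}. Group the factors by the value of $\epsilon=\epsilon_s\circ\gamma$. Each $\gamma$ occurs at most once in a group. By Lemma \ref{lem:merge} with $w=z^\epsilon$, and the induction on the degree, the intersection of the sets $z^{-\epsilon t_\gamma}\gamma^{-1}V_s$ in a group is good. The new family has smaller type after normalization, and the claim follows.

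Suppose that $V$ misses a nonempty cylinder. Lemma \ref{lem:cover}(2) gives $\bigcap_\omega\gamma_\omega^{-1}V=\emptyset$. The periods of $\delta$ form a subgroup of infinite index, so we can choose the $t_{i,a}$ to make the polynomials $\delta_\omega=\delta\circ\gamma_\omega$ distinct. The set $\gamma_\omega^{-1}V$ is invariant under $z^{\delta_\omega n}$. Translating by $z^{\delta n}$ gives $\bigcap_\omega z^{-(\delta_\omega-\delta)n}\gamma_\omega^{-1}V=\emptyset$, contrary to \eqref{eq:central}.
\end{proof}

The next lemma is the only use of transitivity in this section.

\begin{lemma}\label{lem:trans}
If $\bH$ contains $u^{-1}Ku$, where $u\in P$ and $K\le G$ is almost transitive, then every $\bH$-block $V$ is dense.
\end{lemma}

\begin{proof}
Translating, we may assume that $u=1$. Apply $(\star)$ to powers of elements of $K$ written in Mal'cev coordinates. This gives $\delta\neq0$ such that $V$ is invariant under $k^\delta$ for all $k\in K$.

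Fix $m$ with $\delta(m)\ne0$. The group $K_m$ generated by $N$ and the elements $k^{\delta(m)}$ is normal in $KN$, of index dividing $\delta(m)^D$. Let $a$ be the number of atoms of $KN$ in $X'$. The element $z$ normalizes $KN$ and $K_m$, and $z^{a!}$ fixes every atom of $KN$. The atoms of $K_m$ inside such an atom form a transitive $KN/K_m$-set, by Lemma \ref{lem:atoms}. On this set, $z^{a!}$ commutes with $KN$, so its order divides $\delta(m)^D$.

Put $\delta'=a!\,\delta^D$. We have shown that $z^{\delta'(m)}$ preserves the closure of the slice of $V$ at $m$, and this is trivial when $\delta(m)=0$. Hence $V$ is dense in $\bigcup_jz^{j\delta'}V$. The latter set is dense by Lemma \ref{lem:delta}.
\end{proof}

\subsection{A stronger result}

We prove that all blocks are dense, by downward induction on the weight. Fix $J\supseteq\{\ell+1,\dots,D\}$, and assume that all blocks of weight larger than that of $J$ are dense. Let $n$ be a single variable, and let $1\le i\le\ell+1$.

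\begin{definition}
A \emph{configuration of depth $i$} consists of finitely many \emph{anchors} $(O_j,p_j)$ and finitely many triples $(V_s,\bH_s,q_s)$. Here $O_j$ is $X$-open, $V_s$ is an $\bH_s$-block, and $J(\bH_s)=J\cap[i,D]$; none of these involves $n$. The elements $p_j$ and $q_s$ lie in $P_n\cap\bG_i$. We require:
\begin{enumerate}
\item[(C1)] $\bigcap_jO_j\ne\emptyset$;
\item[(C2)] the cosets $\bH_sq_s$ are distinct, and none of them contains a $p_j$.
\end{enumerate}
A \emph{$\delta$-solution} is a point of $\bigcap_jp_j^{-1}O_j\cap\bigcap_sq_s^{-1}V_s$ at which $n$ is a multiple of $\delta$. The configuration is \emph{solvable} if it has a $\delta$-solution for every nonzero $\delta\in\cR$ not involving $n$.
\end{definition}

Multiplying all $p_j$ and $q_s$ on the right by one element of $P_n\cap\bG_i$ preserves (C2) and solvability. By (B2), solvability is also unaffected when $q_s$ is changed within its coset.

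\begin{lemma}\label{lem:elim}
Consider a configuration in which some $p_j$ equals $1$, and fix $\delta$. There is a second configuration of the same depth whose solvability gives a $\delta$-solution of the first. The leading terms of its anchors occur among those of the $p_j\ne1$, and the leading terms of its triples occur among those of the $q_s$. In particular, it has no anchors if all $p_j$ equal $1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cover.} Shrink all $O_j$ to one nonempty $X$-cylinder $O$. Take a level $\Lambda$, not involving $n$, that defines $O$ and contains all values $p_j(a)$, $a\in\Z$. For each $p_j\ne1$ and each $s$, the set of $\lambda\in\Lambda$ with $\lambda p_j\lambda^{-1}\in\bH_sq_s$ is Zariski closed. By (C2), it does not contain $1$. So a normal congruence subgroup $\Lambda'$ of finite index avoids all these sets. If every $p_j$ is $1$, take $\Lambda'=\Lambda$.

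The system $Z_\Lambda$ splits into finitely many clopen $\Lambda'$-minimal sets. Hence $\Omega=\Lambda'O$ equals $\bigcup_{\gamma\in F}\gamma^{-1}O$ for a finite set $F\subseteq\Lambda'$.

Replace $\delta$ by a multiple with two properties. First, $\delta$ is divisible by an integer $M$ such that $p_j(Ma)\in\Lambda'$ for all $j$ and $a$. Second, whenever $q_s(n)\in\bH_sq_s(1)^n$, the element $q_s(n)q_s(1)^{-n}$ preserves $V_s$ for $n\in\delta\cR$. The second property can be arranged by $(\star)$.

Let $O'=\bigcap_{p_j\ne1}p_j^{-1}O$. Let $O^*$ be the set of points that can be moved into $O'$ by changing $n$ to a multiple of $\delta$. Then $O\subseteq O^*\subseteq\Omega$. Let $S$ be maximal among the sets $S(\xi)=\{\gamma\in F:\gamma\xi\in O^*\}$; it is nonempty. For $\gamma\in S$, let $\phi_\gamma$ be $\gamma$ followed by $n\mapsto n+\delta t_\gamma$, with $t_\gamma$ a new variable.

Suppose that $\xi$ satisfies $\phi_\gamma\xi\in O'\cap\bigcap_sq_s^{-1}V_s$ for all $\gamma\in S$, and that its $n$-coordinate is a multiple of $\prod_{\gamma\in S}(\delta\circ\gamma)$. Then $S(\xi)=S$, so $\xi\in\Omega$. As in \eqref{eq:focus}, some $\gamma\in S$ has $\gamma\xi\in O$, and $\phi_\gamma\xi$ is a $\delta$-solution.

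\emph{Step 2: the new data.} By \eqref{eq:vdc}, these conditions on $\xi$ define anchors indexed by $(j,\gamma)$, $p_j\neq1$, and triples indexed by $(s,\gamma)$. Their leading terms are as stated, by (P1). Condition (C1) holds by the choice of $S$. Put $\tilde q=\gamma^{-1}q_s\gamma$, $\tilde\bH=\gamma^{-1}\bH_s\gamma$ and $\tau=(\delta\circ\gamma)t_\gamma$. The coset of the triple $(s,\gamma)$ is
\begin{equation}\label{eq:coset}
\tilde q(\tau)^{-1}\,\tilde\bH\,\tilde q(n+\tau).
\end{equation}
Suppose that the polynomial of an anchor $(j,\gamma')$ lies in this coset. Setting all $t$'s equal to $0$ gives $\lambda p_j\lambda^{-1}\in\bH_sq_s$ with $\lambda=\gamma\gamma'^{-1}\in\Lambda'$, which we excluded. In the same way, triples with the same $\gamma$ have distinct cosets.

\emph{Step 3: merging.} Consider a class of at least two triples that share a coset. They have distinct $\gamma$'s, so for each of them \eqref{eq:coset} is independent of $t_\gamma$. Thus
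\[
\tilde q(\tau)^{-1}\tilde\bH\tilde q(n+\tau)=\tilde\bH\tilde q(n)
\]
identically in $n$ and $\tau$. It follows that $\tilde q$ normalizes $\tilde\bH$ and that $\tilde q(n)\in\tilde\bH\tilde q(1)^n$. In particular, $\tilde\bH$ is the same for all triples in the class. Since some $p_j$ is $1$, (C2) gives $\tilde q(1)\notin\tilde\bH$.

By our choice of $\delta$, the block of the triple is $w^{-t_\gamma}\gamma^{-1}V_s$, where $w=\tilde q(1)^{\delta\circ\gamma}\in\bG_i$. We have $J(\tilde\bH w^\Bbbk)=(J\cap[i,D])\cup\{j\}$ for some $j\geq i$ outside $J$. This set has larger weight than $J$, because $2^j>\sum_{k<i}2^k$. So (B3) and the induction on the weight verify the hypothesis of Lemma \ref{lem:merge}. Applying that lemma once for each $\gamma$ shows that the intersection of the blocks in the class is an $\tilde\bH$-block. By (B2), we may replace the class by a single triple with this block. Doing so for every class gives (C2).
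\end{proof}

\begin{proposition}\label{prop:solv}
Every configuration is solvable.
\end{proposition}

\begin{proof}
Normalize the anchors and apply Lemma \ref{lem:elim} repeatedly. The type of the anchors decreases each time, so it suffices to treat configurations without anchors. We use downward induction on the depth $i$. If $i=\ell+1$, there is at most one triple, and we take $n=0$.

\emph{Case 1: $i\notin J$.} Then all $\bH_s$ lie in $\bG_{i+1}$. We induct on the type of the $q_s$, normalized so that one of them is $1$. Change to $1$ every $q_s$ that lies in $\bH_s$. The corresponding groups $\bH_s$ are distinct, so these triples form a configuration of depth $i+1$. Hence their blocks have a nonempty intersection $O$. Replace these triples by the anchor $(O,1)$ and apply Lemma \ref{lem:elim}. The result has no anchors. It is either empty or of smaller type after normalization.

\emph{Case 2: $i\in J$.} Choose $h_s\in\bH_s$, not involving $n$, with $i$-th coordinate $1$. Let $f_s(n)$ be the $i$-th coordinate of $q_s$. With a new variable $n'$, put
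\[
r_s(n,n')=h_s^{\,n'-f_s(n)}\,q_s(n)\,h_1^{-n'}\in\bG_{i+1},\qquad \bH_s'=\bH_s\cap\bG_{i+1}.
\]
The cosets $\bH'_sr_s$ are distinct, because $\bH_sq_s$ is the union of the sets $\bH_s'r_s(n,n')h_1^{n'}$ over $n'\in\Bbbk$. They remain distinct under the substitution $(n,n')=(a\delta'\nu,b\delta'\nu)$, for suitable integers $a,b$, a new variable $\nu$, and any nonzero $\delta'$ not involving $n,n',\nu$.

Given $\delta$, use $(\star)$ to choose a multiple $\delta'$ of $\delta$ such that, after this substitution, $h_1^{n'}\in P$ and $h_s^{n'-f_s(n)}$ is an element of $P$ preserving $V_s$. The triples $(V_s,\bH_s',r_s)$ form a configuration of depth $i+1$ in the variable $\nu$. Apply $h_1^{-n'}$ to a solution of it, and set $n=a\delta'\nu$. This gives a $\delta$-solution of the original configuration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $V$ be an $\bH$-block with $J(\bH)=J$, and suppose that it is not dense. By Lemma \ref{lem:dual}, it misses a nonempty set $\bigcap_ju_j^{-1}A$. So there are integers $n_j$ for which the sets $O_{ij}=(g_i(n_j)u_j)^{-1}U_i$ have a common point. With a new variable $n$, put
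\[
p_{ij}=u_j^{-1}g_i(n_j)^{-1}g_i(n_j+n)u_j .
\]
Then $\bigcap_{i,j}p_{ij}^{-1}O_{ij}\subseteq\bigcap_ju_j^{-1}A$. If some $p_{ij}$ lies in $\bH$, then $\bH\supseteq u_j^{-1}H(g_i)u_j$, contrary to Lemma \ref{lem:trans}. Otherwise, the anchors $(O_{ij},p_{ij})$ and the triple $(V,\bH,1)$ form a configuration of depth $1$ with no solution, contrary to Proposition \ref{prop:solv}.

This completes the induction on the weight. Taking $\bH=\bN$ completes the induction on $\ell$.
\end{proof}

\section{Topological characteristic factors of bounded order}

In this section we prove Theorems \ref{thm:A} and \ref{thm:C}.

\subsection{Orbit closures in nilsystems}

Let $Y=L/\Delta$ be a minimal $G$-nilsystem. We may assume that $L$ is generated by its identity component $L^0$ and the image of $G$. Let $L_k$ be the lower central series of $L$, and put
\[
\mathcal N=\overline{\{(g_0(n)y,\dots,g_d(n)y):n\in\Z,\ y\in Y\}}.
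\]

\begin{proposition}\label{prop:nil}
Under the hypotheses of Theorem \ref{thm:A}, the set $\mathcal N$ is invariant under $(L_{s+1})^{d+1}$, for some $s=s(d,c,\kappa)$. Under those of Theorem \ref{thm:C}, it is a union of products of connected components of $Y$.
\end{proposition}

Let $\fl$ be the Lie algebra of $L^0$, with lower central series $\fl=\fl_1\supseteq\fl_2\supseteq\cdots$. Each component $Y_0$ of $Y$ is the orbit closure of a translation in $L^0$ and of each of its nonzero powers. By Leibman's theorem, $\mathcal N$ is therefore a finite union of sets
\[
\mathcal N'=\overline{\{(g_i(n)y)_i:n\in n_0+r\Z,\ y\in Y_0\}},
\]
each of which is an orbit of a connected subgroup of $(L^0)^{d+1}$. Fix one of them, and let $\fh\subseteq\fl^{d+1}$ be the Lie algebra of that subgroup. Varying $y$ shows that $(\Ad g_i(n)v)_i\in\fh$ for all $v\in\fl$ and $n\in n_0+r\Z$. By polynomiality,
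\begin{equation}\label{eq:rel}
\sum_{i=0}^d\varphi_i\circ\Ad g_i(n)=0\qquad\text{for all }n\text{ and all }(\varphi_0,\dots,\varphi_d)\in\fh^\perp .
\end{equation}

Let $E\subseteq\fl^*$ be the annihilator of $\fl_2$. It is spanned by the characters of the torus $[L^0,L^0]\backslash Y_0$, and likewise for every other component. A proper subalgebra of a nilpotent Lie algebra has proper image in the abelianization. So if the projection of $\fh$ to some set of coordinates is not onto, then a nontrivial sum of characters of these coordinates is constant on $\mathcal N'$.

The real Mal'cev Lie algebra $\fg$ of $G$ acts on $\fl^*$ by nilpotent operators. For $K\le G$, let $\ord_K\varphi$ be the least $k$ such that all products of $k$ operators $a-1$, $a\in K$, kill $\varphi$. Equivalently, all products of $k$ elements of the Lie algebra of $K$ kill $\varphi$. This number is unchanged when $K$ is replaced by a subgroup of finite index.

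\begin{lemma}\label{lem:ord}
There is a function $f$, depending only on $c$, such that $\ord_G\varphi\le f(\ord_K\varphi)$ for every almost transitive $K\le G$ and every $\varphi\in E$.
\end{lemma}

\begin{proof}
Passing to subgroups of finite index, we may assume that $G$ preserves $Y_0$. There is a subnormal chain of length at most $c$ from $K$ to $G$. So it suffices to bound $\ord_{K'}$ in terms of $\ord_K$ when $K\trianglelefteq K'$.

Let $E_k$ be the space of rational characters with $\ord_K\le k$. An integer character in $E_1$ is an eigenfunction for $K$. If all its eigenvalues are rational, then a multiple of it is invariant, and it vanishes because $Y_0$ is connected. Taking eigenvalues thus embeds $E_1$ in $\operatorname{Hom}(K^{\rm ab},\R/\Q)$. Applying $k-1$ operators $a-1$ first, we embed $E_k/E_{k-1}$ in $\operatorname{Hom}((K^{\rm ab})^{\otimes k},\R/\Q)$. These embeddings are $K'$-equivariant. The action of $K'$ on $K^{\rm ab}$ is unipotent of index at most $c$. Hence $\ord_{K'}\le ck^2$ on $E_k$, and on its real span.
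\end{proof}

We use two standard facts about a module over a finite-dimensional real nilpotent Lie algebra.
\begin{enumerate}
\item[(L1)] The vectors killed by some power of a given element $x$ form a submodule.
\item[(L2)] If a subalgebra is generated by elements acting locally nilpotently, then every vector is killed by all sufficiently long products of elements of the subalgebra.
\end{enumerate}
Fact (L1) holds because $\operatorname{ad}x$ is nilpotent. For (L2), induct on the dimension, and take a minimal generating set $x_1,\dots,x_l,y$ of such elements. The ideal of the subalgebra generated by the $x_i$ has codimension one. As a Lie algebra, it is generated by the elements $e^{t\operatorname{ad}y}x_i$, which act locally nilpotently. So (L2) holds for this ideal. By the Poincar\'e--Birkhoff--Witt theorem, each vector then generates a finite-dimensional module over the subalgebra. The ideal and $y$ both act nilpotently on it, and (L2) follows.

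\begin{lemma}\label{lem:lie}
Assume the hypotheses of Theorem \ref{thm:A}. For each $q\geq0$ there is $b=b(q,d,c,\kappa)$ with the following property. If $(\varphi_i)\in\fh^\perp$, $x_1,\dots,x_q\in\fg$ and $\psi=x_1\cdots x_q\varphi_0$ lies in $E$, then $\ord_G\psi\le b$.
\end{lemma}

\begin{proof}
Put $\rho_j=g_0g_j^{-1}$ and $F_j(n)=\rho_j(n)\varphi_j\in\fl^*[n]$. By \eqref{eq:rel}, $\sum_jF_j=0$. Let $a_j=\rho_j'\rho_j^{-1}\in\fg[n]$ and $\partial_j=d/dn-a_j$. Then $a_0=0$ and $\partial_jF_j=0$. The coefficients of $a_j$ generate the Lie algebra of $H(\rho_j)$. Together with $\fg$, the $\partial_j$ generate a nilpotent Lie algebra of class at most $C=C(c,\kappa)$.

Let $\mathfrak F$ be the free nilpotent Lie algebra of class $C$ on the symbols $\partial_0,\dots,\partial_d,x_1,\dots,x_q$, and let $\mathcal U$ be its enveloping algebra. Let $\mathcal M$ be the $\mathcal U$-module with generators $F_0,\dots,F_d$ and relations $\partial_jF_j=0$ and $\sum_jF_j=0$. It depends only on $q$, $d$ and $C$. For $u\in\mathcal M$, let $u(0)$ be the value at $n=0$ of its image in $\fl^*[n]$. Put
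\[
\mathcal M_j=\mathcal UF_0\cap(\mathcal UF_1+\dots+\mathcal UF_j),
\]
so that $\mathcal M_0=0$ and $\mathcal M_d=\mathcal UF_0$. We claim that each $u\in\mathcal M_j$ has a bound $b(u)$, independent of the nilsystem and of the other data, such that $u(0)\in E$ implies $\ord_Gu(0)\le b(u)$. The lemma is the case $u=x_1\cdots x_qF_0$.

We induct on $j$. The module $\mathcal M_j/\mathcal M_{j-1}$ is a subquotient of $\mathcal UF_0$ and also of $\mathcal UF_j$. By (L1), both $\partial_0$ and $\partial_j$ act locally nilpotently on it. Let $\mathfrak a\subseteq\mathfrak F$ be the Lie algebra generated by the elements $(\operatorname{ad}\partial_0)^l(\partial_0-\partial_j)$, $l\geq0$. By (L2), there is $k$ such that $y_1\cdots y_ku\in\mathcal M_{j-1}$ for all $y_1,\dots,y_k$ in a basis of $\mathfrak a$. Let $b'$ be the largest of the bounds attached to these finitely many elements.

The algebra $\mathfrak a$ acts through the subalgebra of $\fg[n]$ generated by the derivatives of $a_j$. The values of this subalgebra at $n=0$ form the Lie algebra of $H(\rho_j)$. If $u(0)\in E$, then every $(y_1\cdots y_ku)(0)$ lies in $E$, and we obtain $\ord_{H(\rho_j)}u(0)\le k+b'$. Lemma \ref{lem:ord} now proves the claim.
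\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nil}]
We first show that $\fh$ projects onto every pair of coordinates. Otherwise, a nontrivial sum $\chi(g_i(n)y)+\chi'(g_j(n)y)$ is constant for $n\in n_0+r\Z$ and $y\in Y_0$. Put $\rho=g_jg_i^{-1}$. Then $\chi$ is invariant under the elements $\rho(n)^{-1}\rho(n')$ with $n,n'\in n_0+r\Z$. These generate a subgroup of finite index in $H(\rho)$, which is almost transitive. So $\chi$ is trivial, and then so is $\chi'$, a contradiction.

Let $\fk=\{v\in\fl:(v,0,\dots,0)\in\fh\}$. This is an ideal of $\fl$, and $\fk^\perp=\{\varphi_0:(\varphi_i)\in\fh^\perp\}$. Given $v_1,\dots,v_d\in\fl$, choose for each $j\ge1$ an element of $\fh$ with $0$-th entry $v_j$ and $j$-th entry $0$. Their iterated bracket shows that $\fl_d\subseteq\fk$.

Put $W_l=(\fk+\fl_{l+1})^\perp$, so that $W_0=0$ and $W_{d-1}=\fk^\perp$. Suppose that $\ord_G\le s_{l-1}$ on $W_{l-1}$, and let $\varphi\in W_l$. The form $\varphi([\cdot,\cdot])$ lies in $W_{l-1}\otimes W_{l-1}$, so it is killed by all products of $q=2s_{l-1}$ elements of $\fg$. This means that $x_1\cdots x_q\varphi\in E$ for all $x_i\in\fg$. Lemma \ref{lem:lie} gives $\ord_G\varphi\le q+b(q)=:s_l$. By induction, $\ord_G\le s'$ on $\fk^\perp$, for some $s'=s'(d,c,\kappa)$.

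Let $\mathfrak m$ be the ideal generated by $\fl_d$ and all vectors $x_1\cdots x_{s'}v$ with $x_i\in\fg$ and $v\in\fl$. It is $L$-invariant and contained in $\fk$. There is a chain of at most $ds'$ steps from $\fl$ to $\mathfrak m$ on whose quotients $L$ acts trivially. Since $L_{c+1}\subseteq L^0$, we get $L_{s+1}\subseteq\exp\mathfrak m$ for $s=c+ds'$. So $\mathcal N'$ is invariant under $L_{s+1}$ in the coordinate $0$. The argument applies equally to the other coordinates, which proves the first assertion.

For the second, we follow the approach of \cite{FKr}; see also the equidistribution theorem in \cite{KKS}. If $\fh\ne\fl^{d+1}$, a nontrivial sum of characters $\chi_0,\dots,\chi_d$ is constant on $\mathcal N'$. Put $M_i=\Ad T_i-1$ and $\psi_i=\chi_i\circ M_i$ for $i\ge1$. Subtracting from \eqref{eq:rel} its value at $n=0$ gives
\[
\sum_{i=1}^d\sum_{k\ge1}\binom{p_i(n)}{k}\,\psi_i\circ M_i^{k-1}=0.
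\]
Take a flag in $E$ that every $M_i$ strictly lowers. If some $\psi_i$ is nonzero, consider the smallest member of the flag containing all $\psi_i$. Modulo the preceding member, we get $\sum_ip_i(n)\psi_i=0$, contrary to linear independence. So all $\psi_i$ vanish.

Let $r_0$ be such that every $T_i^{r_0}$ preserves all components of $Y$. Then $\chi_i$ is an eigenfunction of $T_i^{r_0}$, with some eigenvalue $\lambda_i\in\T$. The sum $\sum_i\lambda_i(p_i(n)-p_i(n_0))/r_0$ vanishes along an arithmetic progression. By linear independence, each $\lambda_i$ is rational. Almost transitivity then forces $\chi_i=0$ for $i\ge1$, and so $\chi_0=0$ as well. This contradiction shows that $\fh=\fl^{d+1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:C}}

In the setting of Theorem \ref{thm:C}, the group $H(g_ig_j^{-1})$ has finite index in $\langle T_i,T_j\rangle$ for $i,j\ge1$, because this holds in the abelianization. Also, $H(g_j)$ has finite index in $\langle T_j\rangle$. So in both theorems all groups $H(g_ig_j^{-1})$, $i\ne j$, are almost transitive.

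First, $X_\infty$ is characteristic. Suppose that $\bigcap_ig_i(n)^{-1}V_i=\emptyset$ for all $n$. Then $V_j$ misses
\[
A=\bigcup_n\ \bigcap_{i\ne j}\big(g_i(n)g_j(n)^{-1}\big)^{-1}V_i .
\]
By Theorem \ref{thm:B}, $\overline A=\overline{\pi^{-1}(B)}$ with $B$ open. So $\pi(V_j)$ misses $B$, and $\pi^{-1}(\Int\pi(V_j))$ misses $A$. We may therefore replace $V_j$ by the latter set. Doing so for $j=0,\dots,d$ proves the assertion.

Now let $\theta$ be the map onto $X_s$ for Theorem \ref{thm:A}, and onto $X_{\rm rat}$ for Theorem \ref{thm:C}. Suppose that $\bigcap_ig_i(n)^{-1}\Int\theta(V_i)\ne\emptyset$, and put $B_i=\Int\pi(V_i)$. Factor maps of distal minimal systems are open, so the image of $B_i$ is open and dense in $\theta(V_i)$. Hence there are points $y_i\in B_i$ lying over $g_i(n)a$, for a single point $a$ of the factor.

Choose a nilsystem factor $Y$ of $X_\infty$ such that each $y_i$ has a neighbourhood in $B_i$ pulled back from $Y$. The quotient $L_{s+1}\backslash Y$ is a factor of $X_s$, and the set of components of $Y$ is a factor of $X_{\rm rat}$. By Proposition \ref{prop:nil}, the image of $(y_0,\dots,y_d)$ lies in $\mathcal N$. So $\bigcap_ig_i(n')^{-1}B_i\ne\emptyset$ for some $n'$. Since $X_\infty$ is characteristic, both theorems follow. \qed

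\begin{example}\label{ex:degree}
Fix $k\ge2$ and an irrational $\alpha\in\T$. Let $G$ be the multiplicative group of polynomials in $\Z[u]/(u^{k+1})$ with constant term $1$. It acts by multiplication on
\[
Y=\{\alpha+y_1u+\dots+y_ku^k:y_i\in\T\}\cong\T^k .
\]
Each element with nonzero coefficient of $u$ acts as a minimal skew product of order exactly $k$. The polynomial sequences $g_1(n)=(1+u)^n$ and $g_2(n)=2(1+u)^n-1$ therefore satisfy the hypotheses of Theorem \ref{thm:A}. But $g_2(n)y=2g_1(n)y-y$, so \eqref{eq:sat} fails for the factor $Y_{k-1}$. Thus $s$ cannot be bounded in terms of $d$ and $c$ alone.
\end{example}

\section{Joint transitivity}

By Baire's theorem, $g_1,\dots,g_d$ are jointly transitive if and only if, for all nonempty open $V_0,\dots,V_d$, some $n$ satisfies $\bigcap_{i=0}^dg_i(n)^{-1}V_i\ne\emptyset$. So joint transitivity passes to factors, and it lifts from characteristic factors.

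\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) Take all the sets $V_k$ other than $V_i$ and $V_j$ equal to $X$. This shows that joint transitivity makes $H(g_ig_j^{-1})$ transitive. The rest follows from Theorem \ref{thm:A}.

(2) Joint transitivity gives a dense orbit of the product sequence. Conversely, suppose that such an orbit exists. Then every $T_i$ is transitive, and it acts as an $r$-cycle on any finite factor with $r$ points. Projecting the dense orbit to this factor shows that $(p_1(n),\dots,p_d(n))$ takes every value in $(\Z/r\Z)^d$. So the sequences are jointly transitive on every finite factor, and hence on $X_{\rm rat}$. Now apply Theorem \ref{thm:C}. If the $T_i$ are totally transitive, then $X_{\rm rat}$ is trivial, and Theorem \ref{thm:C} applies directly.
\end{proof}

For commuting transitive transformations, the criterion in (2) is conjectured in \cite{Alv} for pairwise independent polynomials. The next example shows that this version does not extend to $2$-step nilpotent groups. An ergodic example with four affine maps of $\T^2$ appears in \cite{KKS}.

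\begin{example}\label{ex:pairwise}
Let $1,\alpha,\beta$ be rationally independent. On $\T^2$, define
\[
T_i(x,y)=(x+\alpha_i,\ y+2x+\alpha_i+\beta_i),
\]
where $(\alpha_i)=(\beta,\alpha,\alpha,\alpha)$ and $(\beta_i)=(0,\alpha-\beta,0,0)$. These maps are totally minimal and generate a $2$-step nilpotent group. We have
\[
T_i^p(x,y)=(x+p\alpha_i,\ y+2px+p^2\alpha_i+p\beta_i).
\]
Take $(p_i)=(n,n^2,n^2+n,n^3)$. By Weyl's theorem, the product sequence has a dense orbit through any point whose four $x$-coordinates are rationally independent together with $1,\alpha,\beta$. However, the points $(x_i,y_i)=T_i^{p_i(n)}(x,y)$ satisfy $y_1+y_2-y_3+2x_4=y+2x$ for every $n$. So the sequences are not jointly transitive.
\end{example}

\end{document}
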